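\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lcm}{\mathrm{lcm}}
\DeclareMathOperator{\gr}{gr}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Hopf-Galois structures, skew braces, and $C$-groups]{Hopf-Galois structures and skew braces with a Sylow-cyclic multiplicative or additive group}
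\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair $(G,N)$ of finite groups is \emph{realizable} if Galois $G$-extensions have a Hopf-Galois structure of type $N$, or equivalently, if some skew brace has multiplicative group $G$ and additive group $N$. C. Tsang found the realizable pairs with $G$ cyclic, and W. Rump those with $N$ cyclic. We find all realizable pairs in which $G$ or $N$ is only assumed to have cyclic Sylow subgroups. For every such pair, we give the exact numbers of Hopf-Galois structures and of skew braces. In particular, we count the Hopf-Galois structures of each type on a cyclic extension of any degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ and $N$ be groups of finite order $n$. Write $e(G,N)$ for the number of Hopf-Galois structures of type $N$ on a Galois $G$-extension. Write $b(G,N)$ for the number of isomorphism classes of skew braces with multiplicative group $G$ and additive group $N$. Each of these numbers is non-zero exactly when the holomorph $\Hol(N)$ has a regular subgroup isomorphic to $G$ (see \cite{GV,ST}), and the pair $(G,N)$ is then called \emph{realizable}.

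We begin with what is known when one of the groups is cyclic. A \emph{$C$-group} (or \emph{$Z$-group}) is a finite group whose Sylow subgroups are cyclic. The dihedral groups $D_{2^m}$ include the four-group $D_4$, and the quaternion groups are the groups $Q_{2^m}$ with $m\geq3$.

\begin{prop}\label{pp}
Let $(G,N)$ be a realizable pair of prime power order $q^m$.
\begin{enumerate}[$(a)$]
\item If $q$ is odd, then $G$ is cyclic if and only if $N$ is cyclic.
\item If $q=2$ and $G$ is cyclic, then $N$ is cyclic, dihedral, or quaternion.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Theorem 4.5]{Kohl} and \cite[Theorem 1]{Rump2} for (a), and \cite[Theorem 6.1]{Byott2} for (b).
\end{proof}

\begin{prop}[Tsang]\label{tsang}
The pair $(C_n,N)$ is realizable if and only if either $N$ is a $C$-group, or $N\simeq M\rtimes Q$, where $M$ is a $C$-group of odd order and $Q$ is a dihedral or quaternion $2$-group in which some cyclic subgroup of index $2$ centralizes $M$.
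\end{prop}
\begin{proof}
This is \cite[Theorem 1.5]{Tsang}, with its two cases merged, together with \cite[Proposition 1.3]{Tsang}.
\end{proof}

\begin{prop}[Rump]\label{rump}
The pair $(G,C_n)$ is realizable if and only if $G\simeq K\rtimes P$, where $K$ is a $C$-group of odd order and $P$ is a $2$-group with a cyclic subgroup of index at most $2$.
\end{prop}
\begin{proof}
See \cite[Corollary 1 to Theorem 2]{Rump2}.
\end{proof}

Our purpose is to replace $C_n$ by an arbitrary $C$-group in both statements, and to compute $e(G,N)$ and $b(G,N)$. Earlier enumerations in this setting cover
\begin{itemize}
\item groups of squarefree order \cite{AB1,AB2,AB3},
\item cyclic $G$ when $N$ is nilpotent \cite{Kohl,Byott2,ByottN},
\item skew braces with cyclic $N$ \cite{Rump1,Rump2},
\item $C$-groups of order $p^2q$ or $p^mq$, and certain groups $C_k\rtimes C_2$ \cite{CCD,AP2,AP1}.
\end{itemize}
The closest general results are due to Damele. He proved in \cite{Dam1} that if $(G,N)$ is realizable and $N$ is a $C$-group, then $G$ is as in Proposition \ref{rump}. He also showed there that in a realizable pair of odd order, either both groups are $C$-groups or neither is. In \cite{Dam2} he proved that a \emph{simple} skew brace whose multiplicative group is a $C$-group has prime order, is one of two skew braces of order $12$, or has additive group $\PSL_2(p)$. He noted that every prime $p\geq5$ occurs, by a construction from \cite{TsangS}.

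We shall call the following groups $L$ \emph{exceptional}, and attach to each a prime $p$:
\begin{itemize}
\item $\PSL_2(p)$ and $\SL_2(p)$, where $p\geq5$ is prime;
\item $D_4\rtimes C_{3^a}$ and $Q_8\rtimes C_{3^a}$ with non-trivial action, where $a\geq 1$ and $p=3$.
\end{itemize}
Write $|L|=p^a\ell$ with $p\nmid\ell$, so that $\ell$ is $(p^2-1)/2$ or $p^2-1$. Define the $C$-groups
\[ G^+(L)=C_{p^a}\rtimes C_\ell,\qquad G^-(L)=(C_p\times C_{(p+1)/2})\rtimes C_{2\ell/(p+1)},\]
the second only for $p\equiv1\pmod 4$. Here a generator of the last factor acts with order $p-1$ on $C_{p^a}$ and inverts $C_{(p+1)/2}$. We write $X'$, $F(X)$, and $\Phi(X)$ for the commutator, Fitting, and Frattini subgroups of a group $X$. Our main theorem is:

\begin{thm}\label{main}
Let $G$ be a $C$-group and $N$ any group of the same order. Then $(G,N)$ is realizable if and only if $N\simeq L\times N_0$, where $\gcd(|L|,|N_0|)=1$ and
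\begin{enumerate}[$(1)$]
\item $N_0$ is one of the groups described in Proposition \ref{tsang};
\item $[N_0:F(N_0)]$ is coprime to $|G'|$;
\item either $L=1$, or $L$ is exceptional and $G^+(L)$ or $G^-(L)$ is a quotient of $G$.
\end{enumerate}
\end{thm}

The remaining pairs that involve a $C$-group are covered by:

\begin{thm}\label{dual}
Let $N$ be a $C$-group and $G$ a non-$C$-group of the same order. Then $(G,N)$ is realizable if and only if $G$ is as in Proposition \ref{rump} and $[N:F(N)]$ is divisible neither by $4$ nor by any odd prime factor of $|G'|$.
\end{thm}

The enumeration needs some notation. We write $k_q$ for the $q$-part of an integer $k$, and $\varphi$ for Euler's function. Suppose that $X$ has a normal Hall subgroup which is a $C$-group of order divisible by the odd prime $q$. Then $X$ acts on all of its chief factors of order $q$ through one homomorphism
\[\chi_q^X:X\longrightarrow\bF_q^\times.\]
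If this holds for all odd primes $q$ dividing $|X|$, then $X$ is supersolvable and $\chi^X=(\chi_q^X)_q$ has kernel $F(X)$.

Now let $(G,N)$ satisfy the conditions of Theorem \ref{main} or \ref{dual}, with $L=1$ and $N_0=N$ in the latter case. Put
\[ d=[N_0:F(N_0)],\quad \delta=[G:F(G)],\quad \omega=\#\{\mbox{odd primes dividing }|N_0'|\}.\]
Let $U=\prod_q U_q$, where $q$ runs over the primes that divide $|N_0|$ but not $|G'|$ and for which $G$ has cyclic Sylow $q$-subgroups. Here
\[ U_q=\{u\in(\bZ/n_q\bZ)^\times: u\equiv1 \bmod \lcm(q,d_q,\gcd(4,n_q))\},\]
except that $U_2=(\bZ/\tfrac{n_2}{2}\bZ)^\times$ when $N$ has non-cyclic Sylow $2$-subgroups. Given an epimorphism $\theta:G\to N_0/F(N_0)$ and an odd prime $q$ dividing $|N_0|$, put $\theta_q=\chi_q^{N_0}\theta$ and
\[ w_q(\theta)=\begin{cases}
1&\mbox{if }\theta_q=1,\ \chi_q^G=1,\\
2&\mbox{if }\theta_q\neq1,\ \chi_q^G=1,\\
n_q&\mbox{if }\theta_q=1,\ \chi_q^G\neq1,\\
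2n_q-(n_q-1)\cdot\#\{\ep\in\{\pm1\}:\theta_q^\ep=\chi_q^G\}&\mbox{otherwise}.
\end{cases}\]

\begin{thm}\label{count}
Let $(G,N)$ be realizable, with $G$ or $N$ a $C$-group. Then
\[ e(G,N)=|U|\sum_\theta\nu(\theta)\prod_q w_q(\theta),\qquad
b(G,N)=2^\omega\kappa\sum_{u\in U}\frac{\varphi(d)\varphi(\delta)}{\varphi(\lcm(|u|,d,\delta))}.\]
Here $\theta$ runs over the epimorphisms $G\to N_0/F(N_0)$, the product is over the odd primes dividing $|N_0|$, and $|u|$ is the order of $u$. The factors $\nu(\theta)$ and $\kappa$ are as follows.
\begin{enumerate}[$(A)$]
\item If $G$ is a $C$-group and $L=1$, then $\nu(\theta)=\kappa=1$.
\item If $L\neq1$ and $G^\pm(L)$ is the quotient of $G$ of order $|L|$, then
\[\nu(\theta)=\frac{|\Aut(G^\pm(L))|}{p^{a-1}},\qquad \kappa=\max\left\{2,\frac{\varphi(\gcd(\delta,|L|))}{\varphi(p-1)}\right\}.\]
\item If $G$ has a non-cyclic Sylow $2$-subgroup $P$ of order $2^m$, then $\nu(\theta)$ is $2^{m-2}$ times the number of cyclic subgroups of index $2$ in $P$ on which $\theta$ is trivial. With $\beta=\chi^G|_P$ and $\cA=\{f\in\Aut(P):\beta f=\beta\}$, we have
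\begin{equation}\label{kappa}
\kappa=\begin{cases}
1+\log_2|\beta(P)|&\mbox{if }P\simeq D_4,Q_8,\\
1&\mbox{if }[P:P']=4\mbox{ and }P\not\simeq D_4,Q_8,\\
2^{m}/|\cA|&\mbox{if }[P:P']>4\mbox{ and }\ker(\beta)\cap\Phi(P)\neq1,\\
2^{m-1}/|\cA|&\mbox{if }[P:P']>4\mbox{ and }\ker(\beta)\cap\Phi(P)=1.
\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}
For every group $N$ of order $n$ described in Proposition \ref{tsang}, we have
\[ e(C_n,N)=\frac{2^\omega\varphi(d)\,n}{\lcm(d,\mathrm{rad}(n),\gcd(4,n))},\]
where $\mathrm{rad}(n)$ is the product of the primes dividing $n$.
\end{cor}
\begin{proof}
We are in case (A). There are $\varphi(d)$ epimorphisms $\theta$, each with $\prod_qw_q(\theta)=2^\omega$. Moreover $|U_q|=n_q/\lcm(q,d_q,\gcd(4,n_q))$ for every prime $q$ dividing $n$.
\end{proof}

\begin{remark}
For $G=C_3\rtimes C_4$, the types $C_{12}$, $C_6\times C_2$, $C_3\rtimes C_4$, $D_{12}$, $A_4$ occur $3$, $3$, $2$, $2$, $12$ times, respectively. The type $A_5$ occurs for exactly two $C$-groups, namely $G^+(A_5)=C_5\rtimes C_{12}$ and $G^-(A_5)=C_{15}\rtimes C_4$, with $40$ and $120$ structures.
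\end{remark}

\section{Tools for studying realizability}

\subsection{Skew braces and their subgroups}

A \emph{skew brace} is a set $B$ with two group laws, the additive law $\cdot$ and the multiplicative law $\circ$, such that every map $y\mapsto x\circ y$ lies in
\[\Hol(B,\cdot)=\lambda(B)\rtimes\Aut(B,\cdot).\]
Here $\lambda$ denotes additive left translation. Thus $x\circ y=x\gamma_x(y)$ for a homomorphism $\gamma:(B,\circ)\to\Aut(B,\cdot)$. We call $B$ \emph{trivial} if its two laws agree. By \cite{GV}, the isomorphism classes of skew braces with additive group $N$ correspond to the $\Aut(N)$-classes of regular subgroups of $\Hol(N)$, and $\Aut(B)$ is the stabilizer of the regular subgroup.

A \emph{structure} on a group $(G,\circ)$ is an additive law that makes it a skew brace. By \cite{ST}, the number of structures on $G$ with additive group isomorphic to $N$ is $e(G,N)$. Each isomorphism class $B$ accounts for $|\Aut(G)|/|\Aut(B)|$ of them.

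An \emph{ideal} is a $\gamma$-invariant subgroup that is normal for both laws. If $M$ is characteristic in $(B,\cdot)$, then $(B,\circ)$ acts transitively on $(B,\cdot)/M$ with point stabilizer $M$. Hence $M$ is a subgroup of $(B,\circ)$, and
\begin{equation}\label{ideal}
M\mbox{ is an ideal}\iff M\trianglelefteq(B,\circ)\iff\gamma(M)\mbox{ is trivial on }(B,\cdot)/M.
\end{equation}
A \emph{character} of $B$ is a map to a finite abelian group that is a homomorphism for both laws. Equivalently, it is a $\gamma$-invariant additive homomorphism.

\begin{lem}\label{sylow}
Let $B$ be a finite skew brace and $q$ a prime.
\begin{enumerate}[$(a)$]
\item There is a sub-skew brace of order $|B|_q$.
\item An ideal $A$ of order $|B|_q$ has a complement that is a sub-skew brace.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is Truman's theorem \cite[Theorem 2.1]{Truman}. Part (b) is also known (see the introduction of \cite{Dam2}), and we prove it by Truman's method.

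Let $K$ be a complement to $A$ in $(B,\circ)$, and put $\Delta=\lambda(B)K\leq\Hol(B,\cdot)$. Then $\lambda(A)$ is a normal Sylow $q$-subgroup of $\Delta$, and the point stabilizers are $q'$-groups. By the Schur-Zassenhaus theorem, $K$ lies in a complement $\Delta_0$ to $\lambda(A)$, and $\Delta_0$ contains the stabilizer $\Delta_x$ of some point $x$. Hence $\Delta_0=\lambda(D)\Delta_x$ for an additive subgroup $D$ of order $|K|$, and so $K\circ x=Dx$. Let $\bar x$ be the multiplicative inverse of $x$. Elements of the holomorph take cosets of subgroups to cosets of subgroups. Thus the multiplicative subgroup $\bar x\circ K\circ x$ is an additive coset containing the identity, and is therefore an additive subgroup.
\end{proof}

\subsection{Skew braces of prime power order}

The skew braces in this subsection are known from \cite{Kohl,Byott2,Rump1}. We need parametrizations of them that keep track of characters. We shall use the criterion of \cite{HD}: for $m\geq1$, the map $y\mapsto v+uy$ is a single cycle on $\bZ/q^m\bZ$ if and only if
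\begin{equation}\label{cycle}
q\nmid v\quad\mbox{and}\quad u\equiv1\bmod\lcm(q,\gcd(4,q^m)).
\end{equation}

\begin{lem}\label{cyclic}
Let $C=\langle\sigma\rangle$ have order $q^m>1$, and let $\theta$ be a homomorphism from $C$ onto a group of order $d$.
\begin{enumerate}[$(a)$]
\item The structures on $C$ with cyclic additive group correspond to the classes $u=1+c$ modulo $q^m$ satisfying the congruence in (\ref{cycle}). The associated skew brace is $\bZ/q^m\bZ$ with $x\circ y=x+y+cxy$ and $\sigma=1$. The map $\theta$ is a character if and only if $u\equiv1\pmod d$.
\item Let $q=2$ and let $Q$ be $D_{2^m}$ or $Q_{2^m}$. The structures on $C$ with additive group isomorphic to $Q$ correspond to the classes $u\in(\bZ/2^{m-1}\bZ)^\times$. Each has a unique $\gamma$-invariant additive subgroup $R$ of index $2$. This subgroup is additively cyclic, and all characters are trivial on it. The map $\theta$ is a character if and only if $d\leq2$. The involution of $C$ lies in $\ker(\gamma)$.
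\end{enumerate}
In both cases, replacing $\sigma$ by another generator $\sigma^k$ of $C$ replaces $u$ by $u^k$.
\end{lem}
\begin{proof}
Put $\xi=\gamma_\sigma$. The structures on $C$ correspond to the isomorphism classes of triples $(Q,\sigma,\xi)$, where $|Q|=q^m$, $\sigma\in Q$, $\xi\in\Aut(Q)$, and $y\mapsto\sigma\xi(y)$ is a single cycle.

If $Q$ is cyclic, then by (\ref{cycle}) each class has a unique representative $(\bZ/q^m\bZ,1,u)$. The maps $y\mapsto x+(1+cx)y$ form a group of order $q^m$ that contains the given cycle, which gives the formula for $\circ$. An additive homomorphism with image of order $d$ is $\xi$-invariant exactly when $d\mid c$. As $C$ has only one quotient of order $d$, this proves (a).

Let $Q$ be dihedral or quaternion. The cycle induces a $4$-cycle on $Q/\Phi(Q)\simeq D_4$, so $\xi$ induces an involution there. Hence $\xi$ fixes exactly one subgroup $R$ of index $2$, and $\sigma\notin R$. The group $R$ is cyclic, because either one or all three of the maximal subgroups of $Q$ are cyclic. Put $s=\sigma$ and $r=s^{-1}\xi(s)$. Then $r\in R\setminus\Phi(Q)$, so $R=\langle r\rangle$, the pair $r,s$ satisfies the usual presentation of $Q$, and
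\[\xi(r)=r^u,\qquad\xi(s)=sr\]
for a unique odd $u$ modulo $2^{m-1}$.

Conversely, these formulas define an automorphism for every odd $u$. The map $y\mapsto s\xi(y)$ interchanges the cosets of $R$, and its square acts on $R$ as $y\mapsto s^2ry^{u^2}$. This is a single cycle on $R$ by (\ref{cycle}), since $s^2\in\langle r^2\rangle$.

An additive homomorphism to an abelian group is $\xi$-invariant exactly when it is trivial on $r$. This gives the claims about characters. Also $\xi^k(s)=sr^{1+u+\cdots+u^{k-1}}$. For $k=2^{m-1}$ the exponent equals $\prod_{i=0}^{m-2}(1+u^{2^i})$, a multiple of $2^{m-1}$, and so $\xi^k=\mathrm{Id}$. The last assertion holds because $u$ is the action of $\gamma_\sigma$ on $Q$ or on $R$.
\end{proof}

\begin{lem}\label{noncyclic}
Let $P$ be a non-cyclic group of order $2^m$, and let $\Sigma$ be the set of structures on $P$ with cyclic additive group.
\begin{enumerate}[$(a)$]
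\item For each member of $\Sigma$, the additive subgroup $R$ of index $2$ is a cyclic subgroup of $P$. A homomorphism from $P$ to a finite abelian group is a character if and only if it is trivial on $R$.
\item Each cyclic subgroup $R$ of index $2$ in $P$ arises from exactly $2^{m-2}$ members of $\Sigma$.
\item Let $\beta$ be a homomorphism from $P$ to an abelian group. If $\Sigma\neq\emptyset$, then the number of orbits of $\cA=\{f\in\Aut(P):\beta f=\beta\}$ on $\Sigma$ is given by (\ref{kappa}).
\end{enumerate}
\end{lem}
\begin{proof}[Proof of (a)]
Identify the additive group with $\bZ/2^m\bZ$. Since $P$ is not cyclic, (\ref{cycle}) gives $\gamma_x\equiv-1\pmod4$ for odd $x$. Every even element is a product in $P$ of two odd ones, so $\gamma_x\equiv1\pmod4$ for even $x$. By (\ref{cycle}) again, $(R,\circ)$ is cyclic, and its generators are the elements $2v$ with $v$ odd. An additive homomorphism is $\gamma$-invariant exactly when it is trivial on $R$.
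\end{proof}
\begin{proof}[Proof of (b)]
Let $R=\langle r\rangle$. By the classification of $2$-groups with a cyclic maximal subgroup, there is $s\in P\setminus R$ such that, with products taken in $P$,
\[ srs^{-1}=r^{k+i},\quad s^2=r^j,\quad\mbox{where }k\in\{\pm1\}\mbox{ and }i,j\in\{0,2^{m-2}\}.\]
Here $i=0$ if $m\leq3$, and $k=-1$ exactly when $[P:P']=4$. Use $s$ as the additive generator. The structures in question then correspond to the actions of $P$ on $\bZ/2^m\bZ$ of the form
\[ r:y\mapsto 2v+uy,\qquad s:y\mapsto1+u'y,\]
with $v$ odd and $u\equiv1\pmod4$. Indeed, every such action is transitive and hence regular.

The $2^{m-2}$-th power of the first map is translation by $2^{m-1}$. So the relation $r^{2^{m-1}}=1$ always holds, and $s^2=r^j$ means that $u'=2j-1$. Then $srs^{-1}$ is the map $y\mapsto 1-u-2v+uy$. For $k=1$, the remaining relation says that $u=1-4v+2i$. For $k=-1$, it says that $u^2=1$ and $1-u-2v=-2vu+2i$. Since $u^2=1$ forces $2u=2$, this amounts to $u=1+2i$. Thus every odd $v$ modulo $2^{m-1}$ gives exactly one structure.
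\end{proof}
\begin{proof}[Proof of (c)]
Let $k=-1$, so that $P'=\langle r^2\rangle$. The automorphisms $r\mapsto r^t$, $s\mapsto s$ with $t$ odd lie in $\cA$. They are transitive on the structures with the given $R$, because $r^t$ runs over all the elements $2v$ with $v$ odd. We therefore only have to count orbits on the subgroups $R$. There is just one such subgroup unless $P\simeq D_4,Q_8$. For these two groups there are three, and $\cA$ induces on them a permutation group of order $6$, $2$, or $1$ according as $|\beta(P)|$ is $1$, $2$, or $4$.

Let $k=1$. There are now two subgroups $R$, so $|\Sigma|=2^{m-1}$. As $u\equiv5\pmod8$ and $u'\equiv-1\pmod4$, the map $\gamma$ is onto $(\bZ/2^m\bZ)^\times$, and its kernel is $\{0,2^{m-1}\}$. A unit $t$ is an automorphism of the skew brace if and only if $\gamma_{tx}=\gamma_x$ for all $x$, that is, $t\in\{1,1+2^{m-1}\}$. The non-trivial one fixes $r$ and multiplies $s$ by the involution of $\Phi(P)=\langle r^2\rangle$. So all stabilizers in $\cA$ have order $2$ if $\beta$ is trivial on this involution, and order $1$ otherwise.
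\end{proof}

\section{A first restriction}

Recall that a $C$-group has a \emph{Sylow tower}. This is a series of characteristic Hall subgroups whose factors are isomorphic to the Sylow subgroups, with the largest prime at the bottom.

We shall use the following theorem of Suzuki \cite{Suzuki}, as Damele \cite{Dam2} did for simple skew braces. \emph{If a non-solvable finite group has cyclic Sylow subgroups for all odd primes, and dihedral or quaternion Sylow $2$-subgroups, then it has a subgroup $L\times M$ of index at most $2$, where $M$ is a $C$-group and $L$ is $\PSL_2(p)$ or $\SL_2(p)$ for a prime $p\geq5$.}

\begin{thm}\label{pre}
Let $B$ be a skew brace with multiplicative group $G$ and additive group $N$, at least one of which is a $C$-group. Then $B$ has an ideal $M$, of odd order coprime to its index, such that both groups of $M$ are $C$-groups and one of the following holds:
\begin{enumerate}[$(1)$]
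\item $N/M$ is a $2$-group, possibly trivial;
\item $G$ is a $C$-group and $N/M$ is exceptional.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{sylow}(a) and Proposition \ref{pp}(a), both $G$ and $N$ have cyclic Sylow subgroups for all odd primes. So both groups of an ideal of odd order are $C$-groups.

Suppose first that $N$ has a normal $2$-complement $M$. If $G$ is a $C$-group, then its only subgroup of order $|M|$ is normal. If $N$ is a $C$-group, then $\Aut(N/M)$ is a $2$-group, so $\gamma(M)$ is trivial on $N/M$. Either way, $M$ is an ideal by (\ref{ideal}).

Now suppose that $N$ has no normal $2$-complement. Let $Q$ be a sub-skew brace of order $|B|_2$. By Burnside's theorem $(Q,\cdot)$ is not cyclic. Hence $G$ is a $C$-group, and $(Q,\cdot)$ is dihedral or quaternion by Proposition \ref{pp}(b).

We claim that $N$ has no subgroup of index $2$. Otherwise the number of such subgroups is odd, so the $2$-group $\gamma(Q)$ fixes one of them, say $N_1$. By Lemma \ref{cyclic}(b), the Sylow subgroup $N_1\cap Q$ of $N_1$ is cyclic. Then $N_1$, and hence $N$, has a normal $2$-complement, a contradiction.

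If $N$ is not solvable, Suzuki's theorem now gives $N=L\times M$. The structure of the Sylow subgroups forces $\gcd(|L|,|M|)=1$. Then $|M|$ is also coprime to the order of $\Aut(L)\simeq\PGL_2(p)$, so $M$ is an ideal by (\ref{ideal}).

If $N$ is solvable, let $O$ be its largest normal subgroup of odd order, and put $F=F(N/O)$. Then $F$ is a cyclic, dihedral, or quaternion $2$-group. The quotient $(N/O)/F$ embeds in $\mathrm{Out}(F)$ and is not a $2$-group. Hence $F$ is $D_4$ or $Q_8$, and $\mathrm{Out}(F)\simeq S_3$. By the claim $(N/O)/F\simeq C_3$, so $OQ$ is normal in $N$.

The claim also gives $Q\leq N'$. Thus $Q$ acts trivially on the cyclic factors of the Sylow tower of $O$, and so centralizes $O$ by coprimality. It follows that $Q$ is normal in $N$. Let $M$ be the normal $3$-complement of $O$. Then $N/M\simeq Q\rtimes C_{3^a}$ is exceptional. Finally, $M$ is a Hall $\{2,3\}'$-subgroup of the $C$-group $G$, so it is normal in $G$ and is an ideal.
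\end{proof}

\section{Skew braces with a Sylow-cyclic Hall ideal}

In this section we rebuild $B$ from $B/M$, with no assumption on the latter.

\subsection{Adjoining one prime}

Let $q$ be an odd prime, and let $A=\bZ/q^m\bZ$ with $x\circ y=x+y+cxy$ and $q\mid c$. We identify $\bF_q^\times$ with the subgroup of order $q-1$ in $(\bZ/q^m\bZ)^\times$. Distinct elements of this subgroup differ by a unit.

Let $H$ be a skew brace of order prime to $q$. Take a character $\alpha:H\to\bF_q^\times$, a homomorphism $\beta:(H,\circ)\to\bF_q^\times$, and a sign $\ep$. We require that $c=0$ if $\beta\neq1$, and that $\ep=1$ if $\alpha=1$. On $A\times H$ define
\begin{equation}\label{laws}
\begin{aligned}
(x,k)\circ(y,h)&=(x\circ\beta(k)y,\ k\circ h),\\
(x,k)\cdot(y,h)&=\begin{cases}(x+\alpha(k)y,\ kh)&\mbox{if }\ep=1,\\(\alpha(h)^{-1}x+y,\ kh)&\mbox{if }\ep=-1.\end{cases}
\end{aligned}
\end{equation}
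For $m=1$, parts (a) and (b) below are essentially due to Crespo, Gil-Mu\~noz, Rio, and Vela \cite{CGRV}. The dichotomy expressed by $\ep$ also appears in \cite{AB2,CCD}.

\begin{prop}\label{one}
The following hold.
\begin{enumerate}[$(a)$]
\item The laws (\ref{laws}) define a skew brace with ideal $A$ and quotient $H$. Additive and multiplicative conjugation act on $A/qA$ through $\alpha$ and $\beta$. The map $\gamma$ acts on $A/qA$ through $\alpha^{-1}\beta$ if $\ep=1$, and through $\beta$ if $\ep=-1$.
\item Let $B$ be any skew brace having $A$ as an ideal and $H$ as a complementary sub-skew brace. In the coordinates $(x,k)\mapsto x\circ k$, its laws have the form (\ref{laws}).
\item In (a), the number of sub-skew braces complementary to $A$ is $q^m$ if $\beta=\alpha^\ep\neq1$, and is $1$ otherwise.
\end{enumerate}
\end{prop}
\begin{proof}[Proof of (a)]
Both laws define semidirect products of groups. Since $\alpha$ is $\gamma$-invariant, $(y,h)\mapsto(uy,\gamma_k(h))$ is an additive automorphism for every unit $u$ and every $k\in H$. We have
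\begin{align*}
(0,k)\circ(y,h)&=\begin{cases}(0,k)\cdot(\alpha(k)^{-1}\beta(k)y,\gamma_k(h))&\mbox{if }\ep=1,\\(0,k)\cdot(\beta(k)y,\gamma_k(h))&\mbox{if }\ep=-1,\end{cases}\\
(x,1)\circ(y,h)&=\begin{cases}(x,1)\cdot((1+cx)y,h)&\mbox{if }\ep=1,\\((1+cx)y,h)\cdot(x,1)&\mbox{if }\ep=-1.\end{cases}
\end{align*}
So the multiplicative left translations lie in the holomorph. The three actions can be read off from these formulas and (\ref{laws}).
\end{proof}
\begin{proof}[Proof of (b)]
Write $[y,h]=y\cdot h$ for $y\in A$ and $h\in H$. Let $k\in H$ act on $A$ as $\alpha(k)$ by additive conjugation, and as $\mu(k)$ by $\gamma_k$. Both values lie in $\bF_q^\times$ because $q\nmid|H|$. The map $\alpha$ is $\gamma$-invariant because $\Aut(A,+)$ is abelian, so it is a character.

For $x\in A$, the automorphism $\gamma_x$ is trivial modulo $A$. Since the additive complements to $A$ are conjugate, we have
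\[\gamma_x(h)=[(1-\alpha(h))t(x),h]\quad\mbox{for all }h\in H,\]
where $t(x)\in A$ is unique if $\alpha\neq1$. If $\alpha=1$, we take $t=0$. From $\gamma_{x\circ z}=\gamma_x\gamma_z$ we get $t(x\circ z)=t(x)+(1+cx)t(z)$. The identity map of $A$ obeys the same rule, and the residue $1$ generates $(A,\circ)$. Hence $t(x)=\tau x$ for a constant $\tau$, and
\begin{align*}
x\circ[y,h]&=[x+(1+cx)y+(1-\alpha(h))\tau x,\ h],\\
k\circ[y,h]&=[\alpha(k)\mu(k)y,\ k\circ h].
\end{align*}
Define $x'\in A$ by $k\circ x=x'\circ k$, and apply both sides to $[y,h]$. We obtain $cx=cx'$ and
\[(1+\tau)\big(x'-\alpha(k)\mu(k)x\big)=\alpha(h)\alpha(k)\,\tau\big(x'-\mu(k)x\big).\]
Both sides vanish. This follows by varying $h$ if $\alpha\neq1$, and from $\tau=0$ if $\alpha=1$.

At least one of $1+\tau$ and $\tau$ is a unit. If $1+\tau$ is a unit, then $x'=\alpha(k)\mu(k)x$, so $\tau(\alpha(k)-1)=0$ for all $k$, and $\tau=0$. If $\tau$ is a unit, then $\alpha\neq1$ and $x'=\mu(k)x$, and similarly $\tau=-1$. In both cases $x'=\beta(k)x$ for a homomorphism $\beta:(H,\circ)\to\bF_q^\times$. The equation $cx=cx'$ shows that $c=0$ unless $\beta=1$. Finally, $x\circ k$ equals $x\cdot k$ if $\tau=0$, and equals $[\alpha(k)x,k]=k\cdot x$ if $\tau=-1$. This gives (\ref{laws}) with $\ep=1$ and $\ep=-1$, respectively.
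\end{proof}
\begin{proof}[Proof of (c)]
If $\beta=1$, there is only one multiplicative complement. If $\beta\neq1$, the multiplicative complements are the graphs of the $q^m$ maps $k\mapsto(1-\beta(k))z$ with $z\in A$. The additive complements are the graphs of the maps $k\mapsto(1-\alpha(k)^\ep)z'$ with $z'\in A$. The two families coincide if $\beta=\alpha^\ep$. Otherwise, suppose that
\[(1-\beta(k))z=(1-\alpha(k)^\ep)z'\quad\mbox{for all }k\in H.\]
Multiply by $\beta(k)^{-1}$ and sum over $k$. The values of a non-trivial homomorphism $(H,\circ)\to\bF_q^\times$ sum to zero in $A$, so $|H|z=0$ and $z=0$.
\end{proof}

\subsection{Adjoining several primes}

Fix a finite set $\pi$ of odd primes, and put $T=\prod_{q\in\pi}\bF_q^\times$. Call a skew brace $B$ \emph{admissible} if it has an ideal $M$ of order coprime to its index, such that both groups of $M$ are $C$-groups and $\pi$ is the set of prime divisors of $|M|$.

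The terms of the Sylow tower of $(M,\cdot)$ are characteristic in $(B,\cdot)$, so they are subgroups of $(M,\circ)$. By their orders, they form the Sylow tower of $(M,\circ)$, and thus they are ideals of $B$. Let $A_q$, for $q\in\pi$, be the factors of this series. Put $H=B/M$ and form the direct product of skew braces
\[\gr B=H\times\prod_{q\in\pi}A_q.\]
A homomorphism $f$ from either group of $B$ to a finite abelian group induces a homomorphism $\gr f$ on the same group of $\gr B$. It is given by the $\pi'$-part of $f$ on $H$, and by the $q$-part of $f$ on $A_q$. We use the same notation for groups, regarded as trivial skew braces.

A \emph{datum} $\cD=(E,\alpha,\beta,\ep)$ consists of the following:
\begin{itemize}
\item a skew brace $E=H\times\prod_{q\in\pi}A_q$, where $|H|$ has no prime factor in $\pi$ and both groups of $A_q$ are non-trivial cyclic $q$-groups;
\item a character $\alpha=(\alpha_q):E\to T$ and a homomorphism $\beta=(\beta_q):(E,\circ)\to T$;
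\item a family of signs $\ep=(\ep_q)_{q\in\pi}$.
\end{itemize}
These are subject to two conditions for each $q\in\pi$:
\begin{enumerate}[(D1)]
\item if $\alpha_q\neq1$ then $\alpha(A_q)=1$, and if $\alpha_q=1$ then $\ep_q=1$;
\item if $\beta_q\neq1$ then $A_q$ is a trivial skew brace and $\alpha(A_q)=\beta(A_q)=1$.
\end{enumerate}
Two data are \emph{isomorphic} if their signs agree and some isomorphism of their skew braces preserves $\alpha$ and $\beta$. For admissible $B$, put
\[\cD(B)=\big(\gr B,\ (\gr\chi_q^{(B,\cdot)})_{q\in\pi},\ (\gr\chi_q^{(B,\circ)})_{q\in\pi},\ \ep\big),\]
where $\ep_q=1$ exactly when $\gamma$ acts on $A_q/qA_q$ through $(\chi_q^{(B,\cdot)})^{-1}\chi_q^{(B,\circ)}$.

\begin{prop}\label{data}
The following hold for admissible skew braces.
\begin{enumerate}[$(a)$]
\item The map $B\mapsto\cD(B)$ induces a bijection from their isomorphism classes to the isomorphism classes of data.
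\item The map $f\mapsto\gr f$ identifies the additive homomorphisms from $B$ to a finite abelian group with those on $\gr B$ that are trivial on every $A_q$ with $\alpha_q\neq1$. The same holds for multiplicative homomorphisms, with $\beta$ in place of $\alpha$.
\item The isomorphism classes of $(B,\cdot)$ and of $((E,\cdot),\alpha)$ determine each other. So do those of $(B,\circ)$ and of $((E,\circ),\beta)$.
\item Let $G$ be an admissible group, and let $\cD$ be a datum with $(E,\circ)=\gr G$ and $\beta_q=\gr\chi_q^G$. The number of admissible structures on $G$ with datum $\cD$ is $\prod|G|_q$, taken over the $q\in\pi$ with $\beta_q\notin\{1,\alpha_q^{\ep_q}\}$.
\end{enumerate}
\end{prop}
\begin{proof}
By induction on $|\pi|$, we construct from each datum $\cD$ a skew brace $B(\cD)$ on the set $E$ for which (b) holds, with $\gr f=f$ as maps. For $\pi=\emptyset$, take $E$ itself.

Otherwise, let $q$ be the largest prime in $\pi$. Since $q\nmid|T|$, both $\alpha$ and $\beta$ are trivial on $A_q$. Deleting $q$ gives a datum $\cD^-$. By (D1), (D2), and (b) for $B(\cD^-)$, the map $\alpha_q$ is a character of $B(\cD^-)$, and $\beta_q$ is a homomorphism on its multiplicative group. Define $B(\cD)$ on $A_q\times B(\cD^-)$ by (\ref{laws}), using $\alpha_q$, $\beta_q$, and $\ep_q$.

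For either law, the homomorphisms to an abelian group are the maps $(x,k)\mapsto f_1(x)f_2(k)$, where $f_1$ and $f_2$ are homomorphisms and $f_1$ is invariant under the action on $A_q$. When that action is non-trivial, invariance means $f_1=1$. So (b) holds for $B(\cD)$.

Conversely, let $B$ be admissible. By induction $B/A_q$ is isomorphic to some $B(\cD^-)$. Lemma \ref{sylow}(b) and Proposition \ref{one}(b) show that $B$ is given by (\ref{laws}) for some $\alpha_q$, $\beta_q$, $\ep_q$. By (b) for $B(\cD^-)$, these extend $\cD^-$ to a datum $\cD$, and $B\simeq B(\cD)$.

Proposition \ref{one}(a) gives $\cD(B(\cD))=\cD$, and both constructions respect isomorphisms. This proves (a) and (b). Part (c) is (a) applied to the trivial skew braces on the two groups, whose data have $\alpha=\beta$ and all signs equal to $1$.

For (d), let $A$ be the normal Sylow $q$-subgroup of $G$, with $q$ as above. Fix a structure on $G/A$ with datum $\cD^-$. By Proposition \ref{one}(a),(b), each complement to $A$ in $G$ is a sub-skew brace for exactly one structure on $G$ that has datum $\cD$ and induces the given structure on $G/A$. There is one complement if $\beta_q=1$, and there are $|G|_q$ otherwise. Dividing by the number in Proposition \ref{one}(c), we find $|G|_q$ structures if $\beta_q\notin\{1,\alpha_q^{\ep_q}\}$, and one otherwise. Induction completes the proof.
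\end{proof}

By (b), for an admissible group $X$ and $q\in\pi$, we have
\begin{equation}\label{derived}
\chi_q^X\neq1\iff q\mbox{ divides }|X'|.
\end{equation}
We also recover a form of the classification of $C$-groups (compare \cite{MM}).

\begin{cor}\label{image}
A $C$-group $X$ is determined up to isomorphism by its order and the image of $\chi^X$.
\end{cor}
\begin{proof}
Apply (c) with $\pi$ the set of odd primes dividing $|X|$. The group $\gr X$ is cyclic, and two epimorphisms from a finite cyclic group onto the same group differ by an automorphism of the source.
\end{proof}

\section{Skew braces with exceptional additive group}

The existence part of the next result uses factorizations of $\PGL_2(p)$, as in \cite{TsangS}. The central involution of $\SL_2(p)$ was also studied in \cite{Dam2}.

\begin{prop}\label{exc}
Let $L$ be exceptional. The $C$-groups $G$ for which $(G,L)$ is realizable are $G^+(L)$ and, if $p\equiv1\pmod4$, also $G^-(L)$. For each of them $b(G,L)=2$. Both skew braces have exactly $2p^{a-1}$ automorphisms, and the group that these induce on $G/G'$ is generated by the $p$-th power map. In particular $e(G,L)=|\Aut(G)|/p^{a-1}$.
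\end{prop}

Put $Z=Z(L)$, $\bar L=L/Z\simeq\PSL_2(p)$, and $\Gamma=\PGL_2(p)=\Aut(\bar L)$. We let $\GL_2(p)$ act on the plane $\bF_{p^2}$, and write $t$ for the linear map $x\mapsto x^p$ and for its image in $\Gamma$. The proof has three steps.

\subsection{The case of trivial center}

Suppose that $Z=1$. Then
\[\Hol(L)=\{(g,h)\in\Gamma\times\Gamma:gL=hL\},\quad\mbox{acting by }x\mapsto gxh^{-1}.\]
Let $G$ be a regular $C$-subgroup, with projections $X$ and $Y$. Conjugation by the inversion map of $L$ interchanges the coordinates, so we may assume that $p$ divides $|X|$. Two distinct subgroups of order $p$ generate $L$, which is not a $C$-group. Hence a $C$-subgroup of $\Gamma$ of order divisible by $p$ fixes a point of the projective line. In particular $X$ does. Since $L\subseteq YX$, the group $Y$ is transitive on the line. Thus $p+1$ divides $|Y|$, and $p$ does not.

By Dickson's theorem \cite[II.8.27]{Huppert}, a $p'$-subgroup of $\Gamma\leq\PSL_2(p^2)$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$. The orders of its elements divide $p-1$ or $p+1$. As $Y$ is a $C$-group, it must have order $p+1$, and it is either cyclic, or dihedral with $p\equiv1\pmod4$. So $Y$ is regular on the line.

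The map $x\mapsto\zeta x^p$ fixes a point of the line exactly when $\zeta$ is a square in $\bF_{p^2}^\times$. It follows that the regular $C$-subgroups of $\Gamma$ are the conjugates of the images $Y^\pm$ of
\begin{align*}
\widetilde Y^+&=\{x\mapsto\zeta x:\zeta\in\bF_{p^2}^\times\},\\
\widetilde Y^-&=\{x\mapsto\zeta x:\zeta\mbox{ a non-zero square}\}\cup\{x\mapsto\zeta x^p:\zeta\mbox{ a non-square}\},
\end{align*}
the second only for $p\equiv1\pmod4$. Both $Y^+$ and $Y^-$ have normalizer $Y^+\langle t\rangle$, which is transitive on the line. After conjugation, we may therefore assume that $Y=Y^\pm$ and that $X$ lies in the stabilizer $X_0\simeq\bF_p\rtimes\bF_p^\times$ of the point $\bF_p$.

Since $X_0\not\leq L$, the group
\[\cG^\pm=\{(g,h)\in X_0\times Y^\pm:gL=hL\}\]
has order $|L|$, and so it equals $G$. Conversely, the factorization $\Gamma=X_0Y^\pm$ is exact. Hence $X_0\times Y^\pm$ is regular on $\Gamma$, and $\cG^\pm$ is regular on $L$.

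A generator of a Sylow $2$-subgroup of $Y^\pm$ is an odd permutation of the line, so $Y^\pm\not\leq L$. Let $g$ generate $\bF_p^\times\leq X_0$, and let $h$ be a generator of $Y^+$ or an involution of $Y^-$, respectively. Then
\[\cG^+=\bF_p\rtimes\langle(g,h)\rangle\simeq G^+(L),\qquad\cG^-=(\bF_p\times C_{(p+1)/2})\rtimes\langle(g,h)\rangle\simeq G^-(L).\]
The stabilizer of $\cG^\pm$ in $\Gamma$ is $X_0\cap Y^+\langle t\rangle=\langle t\rangle$. Interchanging the coordinates gives a different $\Gamma$-class, because $|X_0|\neq|Y^\pm|$. So there are exactly two classes for each sign.

\subsection{Lifting through the center}

In general, write $Z=Z_2\times Z_3$, where $|Z_2|\leq2$ and $|Z_3|=p^{a-1}$. For $p\geq5$ we have $\Aut(L)=\Gamma$. For $p=3$, the group $L$ is the fibre product over $C_3$ of its characteristic quotients $L/Z_3$ and $L/L'\simeq C_{3^a}$, and $\Aut(L/Z_3)=\Gamma$. In all cases we obtain
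\[\Aut(L)=\Gamma\times W,\qquad|W|=p^{a-1},\]
where $W$ is trivial on $L/Z_3$, and $\Gamma$ consists of the automorphisms acting on $L/L'$ by $\pm1$. Consider the epimorphism
\[\mathrm{pr}:\lambda(L)\rtimes\Gamma\longrightarrow\Hol(\bar L),\quad\mbox{with kernel }\lambda(Z).\]
We claim that the regular $C$-subgroups of $\Hol(L)$ are exactly the preimages of the regular $C$-subgroups of $\Hol(\bar L)$.

Let $G$ be a regular $C$-subgroup of $\Hol(L)$, and consider its skew brace. If $Z_3\neq1$, then $Z_3$ lies in the normal cyclic Sylow $3$-subgroup of $G$. So $\gamma(Z_3)$ is trivial on $\bar L$ by (\ref{ideal}). Suppose that $Z_2=\langle\iota\rangle\neq1$, and let $Q$ be a sub-skew brace of order $|L|_2$. Then $\iota$ is the involution of $(Q,\circ)$, so $\gamma_\iota$ fixes $Q$ pointwise by Lemma \ref{cyclic}(b). On $L/Z_3\simeq\SL_2(p)$, it is therefore conjugation by a matrix with non-abelian centralizer, that is, by a scalar.

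Thus $\gamma(Z)$ is trivial on $\bar L$, and the image $\bar G$ of $G$ in $\Hol(\bar L)$ is regular. If $p=3$, then $\bar G\simeq C_3\rtimes C_4$ is non-abelian. Hence $G$ has no quotient of order $3$, and its image in $W$ is trivial. Comparing orders, we get $G=\mathrm{pr}^{-1}(\bar G)$ in all cases.

Conversely, let $\bar G$ be a regular $C$-subgroup of $\Hol(\bar L)$. Then $G=\mathrm{pr}^{-1}(\bar G)$ is transitive of order $|L|$, and hence regular. We need only examine its Sylow subgroups for the primes dividing $|Z|$. If $Z_3\neq1$, a Sylow $3$-subgroup has order $3^a$ and acts transitively on $L/L'$ by translations, so it is cyclic.

Suppose that $Z_2=\langle\iota\rangle\neq1$. The Sylow $2$-subgroups of $\bar G$ are cyclic of order at least $4$, whereas one of $|X_0|$ and $|Y^\pm|$ is not divisible by $4$. So an involution of $\bar G$ has a trivial coordinate, and is a left or right translation by an involution of $\bar L$. It lifts to a translation by an element of $L$ with square $\iota$. Hence $\lambda(\iota)$ is a square in some Sylow $2$-subgroup $S$ of $G$. Since $S/\langle\lambda(\iota)\rangle$ is cyclic, so is $S$. This proves the claim.

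If $\bar G\simeq G^\pm(\bar L)$, then $G$ and $G^\pm(L)$ have a common quotient whose order has the same prime divisors as $|L|$. So $G\simeq G^\pm(L)$ by Corollary \ref{image}. The map $\mathrm{pr}$ is $\Aut(L)$-equivariant, with $W$ acting trivially on its target. There are thus two classes for each sign, with stabilizer $\langle t\rangle\times W$.

\subsection{The action on the abelianization}

If $W\neq1$, then $W$ is a $3$-group and $G/G'$ is a cyclic $2$-group, so $W$ acts trivially. It remains to show that $t$ acts as the $p$-th power map. Factoring out $Z_3$ does not change $G/G'$, and the case of $\PSL_2(p)$ is a quotient of that of $\SL_2(p)$. Inversion on $L$ commutes with $t$. We may therefore assume that $L=\SL_2(p)$ and $G=\mathrm{pr}^{-1}(\cG^\pm)$.

Each element of $G$ is uniquely of the form $x\mapsto gxh^{-1}$, where $g,h\in\GL_2(p)$ have equal determinants and $g$ fixes $1\in\bF_{p^2}$. The map $(g,h)\mapsto h$ is a $t$-equivariant homomorphism $G\to\widetilde Y^\pm$. Its kernel has order $p$ and lies in $G'$. Comparing orders, we see that it identifies $G/G'$ with the abelianization of $\widetilde Y^\pm$.

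On $\widetilde Y^+$, conjugation by $t$ is the $p$-th power map. The group $\widetilde Y^-$ is generated by the maps $h:x\mapsto\zeta x^p$ with $\zeta$ a non-square. For these we have
\[ tht^{-1}=\zeta^{p-1}h\quad\mbox{and}\quad h^{p-1}=\zeta^{(p^2-1)/2}=-1.\]
So $tht^{-1}h^{-p}=-\zeta^{p-1}$. The order of this element divides the odd number $(p+1)/2$, which is coprime to $|G/G'|=2(p-1)$. It is therefore trivial in $G/G'$. This completes the proof of Proposition \ref{exc}.\qed

\section{Proofs of Theorems \ref{main}, \ref{dual}, and \ref{count}}

\subsection{Necessity of the conditions}

Let $B$ be a skew brace that realizes $(G,N)$, where $G$ or $N$ is a $C$-group. Take $M$ from Theorem \ref{pre}, and let $\pi$ be the set of prime divisors of $|M|$. This set depends only on $N$. Let $(E,\alpha,\beta,\ep)$ be the datum of $B$, with $H=B/M$. By coprimality, a $\pi'$-subgroup of $N$ on which all the $\chi_q^N$ with $q\in\pi$ are trivial centralizes $M$.

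Suppose that $|H|$ is a power of $2$, and put $L=1$ and $N_0=N$. If $G$ is a $C$-group, then either $(H,\cdot)$ is cyclic, or it is dihedral or quaternion and $\alpha$ is trivial on a cyclic subgroup of index $2$, by Lemma \ref{cyclic}(b). This is condition (1) of Theorem \ref{main}. If $G$ is not a $C$-group, then Lemma \ref{noncyclic}(a) shows that $G$ is as in Proposition \ref{rump} and that $4\nmid|\alpha(E)|$.

Suppose that $L=(H,\cdot)$ is exceptional. Then $(H,\circ)\simeq G^\pm(L)$ by Proposition \ref{exc}, which is condition (3). The abelianizations of $L$ and $G^\pm(L)$ have coprime orders, so $\alpha(H)=1$. Hence $N\simeq L\times N_0$, where $N_0=(M,\cdot)$ is a $C$-group.

In all cases $\alpha(E)\simeq N_0/F(N_0)$. By (D2) and (\ref{derived}), no odd prime divides both $|G'|$ and $|\alpha(E)|$. Since $|G'|$ is odd when $G$ is a $C$-group, all the conditions of Theorems \ref{main} and \ref{dual} are necessary.

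\subsection{Sufficiency and the number of Hopf-Galois structures}

Let $(G,N)$ satisfy the conditions of one of these theorems, and let $\pi$ be the set of odd primes dividing $|N_0|$. Both groups are admissible, with normal Hall $\pi$-subgroups $K\leq G$ and $M\leq N$. By Theorem \ref{pre}, every skew brace that realizes $(G,N)$ is admissible. Let $S\leq T$ be the image of $\chi^{N_0}$. It is cyclic of order $d$, and we identify it with $N_0/F(N_0)$.

Consider a datum with $(E,\circ)\simeq\gr G$. We claim that its skew brace has additive group isomorphic to $N$ if and only if
\begin{equation}\label{type}
(H,\cdot)\simeq N/M\quad\mbox{and}\quad\alpha(E)=S.
\end{equation}
By Proposition \ref{data}(c), these conditions are necessary. For the converse, we compare $\alpha$ with $(\gr\chi_q^N)_{q\in\pi}$ on each of the factors $H$ and $A_q$, whose orders are pairwise coprime. On a cyclic factor, two homomorphisms with the same image differ by an automorphism. On an exceptional factor both maps are trivial. On a dihedral or quaternion factor, each map is trivial on a cyclic subgroup of index $2$, and the automorphism group is transitive on such subgroups. This proves the claim.

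We now list the data satisfying (\ref{type}) with $(E,\circ)=\gr G$ and $\beta_q=\gr\chi_q^G$. By Proposition \ref{data}(b), the multiplicative epimorphisms $\alpha:E\to S$ allowed by (D2) are the maps $\gr\theta$ for the epimorphisms $\theta:G\to S$. The first half of (D1) is then automatic. Indeed, $\theta_q\neq1$ means that $\chi_q^N\neq1$, and then $q\nmid d$ by (D1) for the trivial skew brace $N$.

For fixed $\theta$, we must choose structures on the factors of $\gr G$ for which $\gr\theta$ is a character. The numbers of choices are as follows.
\begin{itemize}
\item For $q\in\pi$ dividing $|G'|$, there is one choice of $A_q$, by (D2).
\item For the other $q\in\pi$, there are $|U_q|$ choices, by Lemma \ref{cyclic}(a).
\item In case (A) with $n$ even, there are $|U_2|$ choices of $H$, by Lemma \ref{cyclic}.
\item In cases (B) and (C), there are $\nu(\theta)$ choices of $H$, by Proposition \ref{exc} and Lemma \ref{noncyclic}(a),(b).
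\end{itemize}
Summing the number in Proposition \ref{data}(d) over the permitted signs gives $\prod_qw_q(\theta)$. This proves the formula for $e(G,N)$.

The condition on $|G'|$ ensures that $G$ has a cyclic quotient of order $d$. In case (C) we have $d_2\leq2$, so $\theta$ can be chosen to be trivial on a cyclic subgroup of index $2$ in $P$. Thus some $\theta$ has $\nu(\theta)>0$, and $e(G,N)>0$. This completes the proofs of Theorems \ref{main} and \ref{dual}.

\subsection{The number of skew braces}

By Proposition \ref{data}(a),(c), we must count the isomorphism classes of data that satisfy (\ref{type}) and have $((E,\circ),\beta)\simeq(\gr G,(\gr\chi_q^G)_{q\in\pi})$. The signs contribute $2^\omega$. The rest of the count is a product over the factors $A_q$ and $H$. By (D2), a factor $A_q$ with $q$ dividing $|G'|$ contributes $1$.

Let $q$ be one of the primes in the definition of $U$. The corresponding factor is $A_q$, or $H$ if $q=2$, and its multiplicative group is cyclic. Its images under $\alpha$ and $\beta$ are prescribed cyclic groups of orders $d_q$ and $\delta_q$. In case (B), this uses the fact that $K$ centralizes the chief factors of $G/K$.

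Choose a multiplicative generator $\sigma$ of this factor. By Lemma \ref{cyclic}, the factor together with $\alpha$ and $\beta$ is described by a triple $(u,\alpha(\sigma),\beta(\sigma))$. Here $u\in U_q$ is arbitrary, and the other two entries are arbitrary generators of the prescribed images. Replacing $\sigma$ by $\sigma^k$ raises all three entries to the $k$-th power. So the isomorphism class of a triple contains $\varphi(\lcm(|u|,d_q,\delta_q))$ triples, and this factor contributes
\[\sum_{u\in U_q}\frac{\varphi(d_q)\varphi(\delta_q)}{\varphi(\lcm(|u|,d_q,\delta_q))}.\]
For every other prime $q$ we have $d_q\leq2$, so $\varphi(d_q)\varphi(\delta_q)=\varphi(\lcm(d_q,\delta_q))$. The product of these contributions is therefore the sum over $U$ in Theorem \ref{count}. This settles case (A).

In cases (B) and (C), the restriction of $\alpha$ to $H$ is determined by the skew brace $H$ and by $S$. It remains to count the classes of pairs $(H,\beta|_H)$. In case (C), they are the orbits counted in Lemma \ref{noncyclic}(c).

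In case (B), fix one of the two skew braces $H$ from Proposition \ref{exc}, and put $\delta'=\gcd(\delta,|L|)$. By Corollary \ref{image}, the condition on $\beta|_H$ is that $(\chi^{(H,\circ)},\beta|_H)$ maps $H$ onto the $\pi'$-part of $\chi^G(G)$. This is a cyclic group of order $\delta'$. Its projection to the coordinates outside $\pi$ is the image of $\chi^{(H,\circ)}$, which has order $p-1$. The abelianization of $(H,\circ)\simeq G/K$ is cyclic of order divisible by $\delta'$. So the choices of $\beta|_H$ correspond to the generators of $C_{\delta'}$ that lie over a given generator of $C_{p-1}$, and there are $\varphi(\delta')/\varphi(p-1)$ of them.

By Proposition \ref{exc}, the group $\Aut(H)$ acts on these choices through the $p$-th power map, with orbits of size at most $2$. If $\delta'=p-1$, there is a single choice. Otherwise no choice is fixed, and there are $\varphi(\delta')/(2\varphi(p-1))$ orbits. Adding over the two skew braces $H$ gives
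\[\kappa=\max\{2,\varphi(\delta')/\varphi(p-1)\}.\]
This completes the proof of Theorem \ref{count}.\qed

\end{document}
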